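\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Vert}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Hoch}{Hoch}
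\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Links in a cylinder and string topology]
{Links in a Cylinder and the\\ Quantization of String Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed simply-connected manifold of dimension at least $4$.
We compute the real homology of the space of framed links in $M\times\R$,
with its stacking product, by a complex of cyclic words with heights in a
Poincar\'e duality model of $M$. Imposing the HOMFLYPT relation on this
complex gives the Hopf algebra by which Chen, Eshmatov and Gan quantized
the Lie bialgebra of string topology. We also show that a homology class
of loops in $M$ need not lift to knots in $M\times\R$.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth, closed, oriented and simply-connected manifold of
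dimension $m\ge4$, with free loop space $LM$. All homology has real
coefficients. By a \emph{framed link} in the cylinder $N=M\times\R$ we mean
an oriented link together with a homotopy, through nonzero vectors, from its
tangent field to the upward vertical field. Placing one link above another
makes the homology of the space of all framed links into a graded algebra
$\Lk(M)$; the degree conventions are given in Definition~\ref{def:Lk}.
Projection to $M$ takes a family of knots to a family of loops, which we call
its \emph{shadow}. In this paper we compute the algebra $\Lk(M)$, and we
obtain the quantization of string topology from the resulting chain model by
imposing a skein relation.

The problem goes back to surfaces. Goldman \cite{Goldman} and Turaev
\cite{Turaev} made the free homotopy classes of loops on an oriented surface
into a Lie bialgebra, which Turaev quantized by the HOMFLYPT skein algebra of
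links in the thickened surface. Chas and Sullivan \cite{CS} extended the Lie
bialgebra to all dimensions. Schedler \cite{Schedler} quantized its quiver
analogue by giving formal heights to the letters of a cyclic word, and Chen,
Eshmatov and Gan \cite{CEG} applied his method to a Poincar\'e duality model
of $M$. No links occur in their construction. They asked for a geometric
interpretation in the spirit of Turaev, and they pointed to the expectation of
Cattaneo, Fr\"ohlich and Pedrini \cite{CFP} that quantized string topology is
connected with the Vassiliev homology of links in higher dimensions.

We show that the formal heights are the coordinate on $\R$. Let $V$ be the
dual of a real Poincar\'e duality model of $M$. Take products of cyclic words
in $V$ whose letters carry distinct heights, and impose the \emph{locality
relations}: an iterated commutator of letters with consecutive heights depends
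only on the intersection product of those letters. This gives a DG algebra
$W$, with a normalized subalgebra $\ov W$ (Definition~\ref{def:W}). Write
$Q(V)$ for the DG Hopf algebra over $\R[h]$ of \cite{CEG}, and
$\ov Q\subset Q(V)$ for its reduced version (\S\ref{ss:skein}). Our main
result is the following (cf. Proposition~\ref{prop:skein} and
Theorems~\ref{thm:model} and~\ref{thm:links}).

\begin{theorem}\label{thm:main}
{\rm (i)} There is an isomorphism of graded algebras
\[
\Lk(M)\;\cong\;H_*(\ov W)\otimes\Sym\big(H_*(BS^1)[m-2]\big).
\]

{\rm (ii)} The algebra $Q(V)$ is the quotient of $W[h]$ by the HOMFLYPT
relations, and $\ov Q$ is the image of $\ov W[h]$. The resulting algebra
homomorphism
\[
J:\Lk(M)\longrightarrow H_*(\ov Q)
\]
sends, modulo $h$, a homology class of knots to its shadow in the reduced
$S^1$-equivariant homology of $LM$. In particular it sends, modulo $h$, the
commutator of two such classes to the string bracket of their shadows.

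{\rm (iii)} If $M$ is formal, then for every $r$ the Sinha spectral sequence
for the real cohomology of parametrized framed $r$-component links in
$M\times\R$ collapses at $E_2$.

{\rm (iv)} If $M=S^m$ with $m\ge5$ odd, then the reduced equivariant homology
of $LM$ in degree $3m-3$ is one-dimensional, and its generator is not the
shadow of any homology class of framed knots.
\end{theorem}

For a fixed number of components, $\ov W$ is finite dimensional in each
degree. By (i), the algebra $\Lk(M)$ depends only on the oriented real
homotopy type of $M$. In the model, a word with heights stands for the chain
obtained by putting its letters at those heights, so exchanging two
consecutive heights is a crossing change. Part (iv) shows why we impose the
skein relation on chains: in contrast with surfaces, there are not enough
homology classes of knots to lift all classes of loops. We do not prove a
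skein identity for homology classes of families of singular links, and we give
no separate geometric construction of the coproduct of $\ov Q$.

The homology of knot spaces is usually approached through Sinha's cosimplicial
models \cite{Sinha}. For long knots in Euclidean space the rational collapse
of his spectral sequence, which proves Vassiliev's conjecture, is due to
Lambrechts, Turchin and Voli\'c \cite{LTV}; part (iii) is an analogue for
cylinders. For knots in a closed manifold, Moriya \cite{Moriya} found a
spectral sequence with an algebraic second page. Models for configuration
spaces are due to Idrissi \cite{Idrissi} and to Campos and Willwacher
\cite{CW}; see \cite{CILW} for manifolds with boundary, and \cite{Willwacher}
for rational models in the parallelized case. The main new step here is
Theorem~\ref{thm:model}. It gives finite dimensional models of the
configuration spaces of $M\times\R$ which are strictly compatible with doubling
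a point and with stacking, without any assumption on the tangent bundle.

On the skein side, Karuo and Tsuji \cite{KT} recover Schedler's algebra as a
graded quotient of a skein algebra of a surface, and Honda, Krutowski, Tian and
Yuan \cite{HKTY} construct higher dimensional braid skein algebras by Morse
theory. Several earlier ideas enter our proofs. We decompose configuration
spaces by heights as Fox and Neuwirth did \cite{FN}. Our model is an algebra of
step functions like that of Varchenko and Gelfand \cite{VG}, and its dual has
the form of Knudsen's enveloping algebras \cite{Knudsen}. The convergence
argument follows Weiss \cite{Weiss}, and the cochain used for (iv) is patterned
on a Gauss diagram formula of Polyak and Viro \cite{PV}.

The paper is organized as follows. Section~\ref{sec:words} constructs $W$ and
its HOMFLYPT quotient. Section~\ref{sec:conf} treats the configuration spaces of
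the cylinder; the main computation is in \S\ref{ss:trunc}.
Section~\ref{sec:links} passes from configurations to links and completes the
proof of Theorem~\ref{thm:main}.

\section{Words with heights}\label{sec:words}

\subsection{Poincar\'e duality models}
By Lambrechts and Stanley \cite{LS1}, $M$ has a real \emph{Poincar\'e duality
model} $A$. This is a finite dimensional commutative DG algebra (CDGA),
quasi-isomorphic to the de Rham algebra, with $A^0=\R$ and $A^1=0$. It has an
integral $A^m\to\R$ which represents the orientation and turns the product into
a perfect pairing. Put $q=\dim A$. The diagonal class $\Delta\in A\otimes A$ is
closed, has degree $m$, and satisfies
\[
(\alpha\otimes1)\Delta=(1\otimes\alpha)\Delta,\qquad
\Delta_{21}=(-1)^m\Delta_{12}.
\]
For a finite set $S$ we write $\alpha_i$ and $\Delta_{ij}$ for the corresponding
elements of $A^{\otimes S}$.

Let $V=A^\vee$, graded homologically. It is a coalgebra with counit $\eps$ and
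point class $\pt\in V_0$, and we put $C=\ker\eps$. For a nonempty finite set $T$,
let $\Delta_T$ be the product of the $\Delta_{ij}$ along a spanning tree on $T$.
Up to sign it is independent of the tree. For $t\in T$ the map
$\alpha\mapsto\alpha_t\Delta_T$ is injective, and its image is the ideal
$\Delta_TA^{\otimes T}$. Its transpose
\[
\mu_T:V^{\otimes T}\longrightarrow V
\]
is the iterated intersection product, written $a\cdot b$ for two factors. With
this product $V$ is a DG open Frobenius algebra in the sense of \cite{CEG}. As in
that paper, $[k]$ lowers homological degrees by $k$, and $\pm$ denotes a Koszul
sign.

\subsection{Cyclic words}
Let $\FF$ be the category whose objects are finite sets and whose morphisms are
maps equipped with a linear order on each fibre. Composites are ordered
lexicographically. If $f:S'\to S$ is a morphism and $P$ is a partial order on
$S$, let $f^*P$ be the partial order on $S'$ in which $i\prec j$ when either
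$f(i)\prec f(j)$, or $f(i)=f(j)$ and $i$ precedes $j$ in their fibre.

Let $E$ be a contravariant functor from $\FF$ to finite dimensional chain
complexes. The inclusion $S-s\to S$ induces the operation of \emph{forgetting}
$s$. The map to $S$ which has a two-point fibre over $s$, and is otherwise
bijective, induces the operation of \emph{doubling} $s$. Let $\ov E(S)$ be the
intersection of the kernels of all the forgetful maps on $E(S)$. Dually, for a
covariant functor $F$, let $\ov F(S)$ be the quotient of $F(S)$ by the images of
the $F(S-s)$.

\begin{definition}
For $p=(p_1,\dots,p_r)$ with all $p_i\ge1$, let
$S_p=\Z/p_1\sqcup\dots\sqcup\Z/p_r$. Put
\begin{align*}
\Cyc_r(E)&=\bigoplus_p\Big(E(S_p)\otimes\R[1]^{\otimes S_p}\Big)
^{\Z/p_1\times\dots\times\Z/p_r},\\
\Cyc(E)&=\bigoplus_{r\ge0}\Big(\Cyc_r(E)\otimes\R[m-2]^{\otimes r}\Big)_{\Sigma_r}.
\end{align*}
The differential is the transpose of that of the $r$-fold Connes complex of
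$E^\vee$. On the norm of a word, it is the internal differential plus the signed
sum of the doublings of all letters.
\end{definition}

The spaces $\ov E(S_p)$ give subcomplexes $\Cyc_r(\ov E)$ and $\Cyc(\ov E)$,
dual to the reduced Connes complex \cite[\S2.2]{Loday}. The usual proofs of these
facts for an algebra use only identities between morphisms of $\FF$, so they apply
to any $E$.

For $E(S)=V^{\otimes S}$, forgetting is the counit and doubling is the coproduct.
Here $\ov E(S)=C^{\otimes S}$, and $L=\Cyc_1(\ov E)[m-2]$ is the DG Lie bialgebra
of \cite[\S3]{CEG}. Its homology is the reduced equivariant homology of $LM$,
shifted by $m-2$. Its operations agree with those of Chas and Sullivan by
\cite{NW}.

Let $\Ord(S)$ be the set of linear orders on $S$, which we regard as
\emph{heights} and write as words read from bottom to top. Put
\[
\widetilde E(S)=V^{\otimes S}\otimes\R[\Ord(S)].
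\]
Doubling replaces a letter by the two factors of its coproduct, the first
immediately below the second. Concatenation of orders gives maps
$\widetilde E(S)\otimes\widetilde E(T)\to\widetilde E(S\sqcup T)$. So
$\Cyc(\widetilde E)$ is a DG algebra, the algebra of \emph{words with heights}
of \cite[\S4]{CEG}.

\subsection{Construction of the algebra $W$}
The dual of $\widetilde E(S)$ is the CDGA $\Fun(\Ord(S),A^{\otimes S})$. For
$i\ne j$, let $\theta_{ij}$ be the function whose value is $\Delta_{ij}$ when $i$
is below $j$, and $0$ otherwise.

\begin{definition}\label{def:W}
Let $D(S)\subset\Fun(\Ord(S),A^{\otimes S})$ be the subalgebra generated by the
constant functions and the $\theta_{ij}$. Put $E(S)=D(S)^\vee$, and
\[
W=\Cyc(E),\qquad \ov W=\Cyc(\ov E).
\]
\end{definition}

From now on $E$ denotes this functor. A morphism $f$ of $\FF$ sends $\theta_{ij}$
to $\theta_{f(i)f(j)}$ if $f(i)\neq f(j)$, and to a constant otherwise. So $D$ is
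a covariant functor on $\FF$. Restriction to the orders in which $S$ is below $T$
maps $D(S\sqcup T)$ to $D(S)\otimes D(T)$; we call this map \emph{stacking}. Hence
$W$ is a quotient DG algebra of $\Cyc(\widetilde E)$, and $\ov W$ is a DG
subalgebra of $W$.

Regard $\R[\Ord(T)]$ as the multilinear part of the free associative algebra on
$T$. A \emph{locality relation} is an element
\begin{equation}\label{eq:loc}
x\otimes uwu'\in\widetilde E(S),\qquad
x\in\ker(\mu_T)\otimes V^{\otimes(S-T)},
\end{equation}
where $T\subset S$ has at least two elements, $w$ is a multilinear Lie monomial on
$T$, and the word $uu'$ is a linear order on $S-T$.

Fix an auxiliary linear order $<$ on $S$ and a homogeneous basis of $A$ containing
$1$. A \emph{standard monomial} is a product, over all $s\in S$, of either a basis
element $\alpha_s$ or a function $\theta_{js}$ with $j<s$. If $|S|=n$, the number
of standard monomials is
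\[
q^{(n)}=q(q+1)\cdots(q+n-1).
\]

\begin{proposition}\label{prop:basis}
The standard monomials form a basis of $D(S)$. The kernel of
$\widetilde E(S)\to E(S)$ is spanned by the locality relations.
\end{proposition}

\begin{proof}
We first prove linear independence, by induction on $n$. Let $s$ be the last
element of $S$, and suppose that $\beta+\sum_j\beta_j\theta_{js}=0$ with
$\beta\in D(S-s)\otimes A$ and $\beta_j\in D(S-s)$. Fix $o\in\Ord(S-s)$. Compare
the two extensions of $o$ in which $s$ is immediately above and immediately below
$j$. This gives $\beta_j(o)\Delta_{js}=0$, and integrating over the factor $s$
gives $\beta_j(o)=0$. So all $\beta_j$ vanish, and then so does $\beta$. Therefore
$\dim E(S)\ge q^{(n)}$.

Next, $D(S)$ annihilates \eqref{eq:loc}. It is spanned by products
$\alpha\prod_{(i,j)\in\Gamma}\theta_{ij}$ with $\alpha\in A^{\otimes S}$, and the
value of such a product on \eqref{eq:loc} is
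\[
\pm\Big\langle x,\ \alpha\prod_\Gamma\Delta_{ij}\Big\rangle\cdot
\Big\langle uwu',\ \prod_\Gamma 1_{i\text{ below }j}\Big\rangle .
\]
If the edges of $\Gamma$ inside $T$ connect $T$, then $\prod_\Gamma\Delta_{ij}$ is
a multiple of $\Delta_T$ and the first factor vanishes. Otherwise there is a
nontrivial splitting $T=T_1\sqcup T_2$ with no edge between the parts. As a
function of the order on $T$, the product of indicator functions is then of the
form $f(o|_{T_1})\,g(o|_{T_2})$. This is a shuffle product, so it vanishes on the
Lie element $w$.

Finally, by the Poincar\'e--Birkhoff--Witt theorem, $\R[\Ord(S)]$ has a basis of
products $w_1\cdots w_l$. Here $T_1,\dots,T_l$ are the blocks of a partition of
$S$, listed by their least elements, and $w_k$ runs through a basis of the
multilinear Lie elements on $T_k$. That basis has $(|T_k|-1)!$ members. Modulo
\eqref{eq:loc}, the element $x\otimes w_1\cdots w_l$ depends only on
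$(\mu_{T_1}\otimes\dots\otimes\mu_{T_l})(x)\in V^{\otimes l}$. So the quotient of
$\widetilde E(S)$ by the locality relations has dimension at most
\[
\sum_{\{T_1,\dots,T_l\}}q^l\prod_k(|T_k|-1)!
=\sum_{\sigma\in\Sigma_n}q^{\#\mathrm{cycles}(\sigma)}=q^{(n)}.
\]
This quotient maps onto $E(S)$, so all the inequalities are equalities.
\end{proof}

The proof also gives a basis of $E(S)$. Its elements are the products
$w_1\cdots w_l$ in which each block is \emph{labelled} by a basis vector of $V$.
We use a basis of $V$ consisting of $\pt$ and a basis of $C$.

\begin{lemma}\label{lem:norm}
{\rm (i)} Let $D_p(S)$ be the sum of the images of the $D(T)$ with $T\subset S$
and $|T|\le p$. Then $D_p$ is a subfunctor of $D$, and
\[
D_p(S)/D_{p-1}(S)=\bigoplus_{T\subset S,\ |T|=p}\ov D(T).
\]
Moreover $\ov D(T)$ vanishes in degrees less than $2|T|$. The same statements hold
for the functor $S\mapsto A^{\otimes S}$.

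{\rm (ii)} The space $\ov E(S)$ is spanned by the basis elements having no
one-point block labelled by $\pt$.
\end{lemma}

\begin{proof}
(i) For a morphism $f$, the restriction $f|_T$ factors through $f(T)$, so $D_p$ is
a subfunctor. A standard monomial determines a forest on $S$, with one label from
$A$ on each tree. Its \emph{support} is the complement of the isolated vertices
labelled $1$. The standard monomials of $D(T)$ map bijectively to those of $D(S)$
with support in $T$, which gives the direct sum. An isolated vertex in the support
contributes at least $2$ to the degree. A tree with $j\ge2$ vertices contributes at
least $m(j-1)\ge2j$. For $A^{\otimes S}$, use the monomials without edges.

(ii) Forgetting a letter kills every Lie element of length at least two which
contains it. So forgetting $s$ kills a basis element unless $\{s\}$ is a block
labelled $\pt$. It maps the remaining basis elements to distinct basis elements.
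\end{proof}

\subsection{The HOMFLYPT quotient}\label{ss:skein}
Let $h$ have degree $2(m-2)$. Let $X$ be a word with heights in which a letter $a$
is immediately below a letter $b$, and let $X'$ be obtained by exchanging these two
heights. The \emph{smoothing} $X''$ is obtained by deleting $a$ and $b$,
reconnecting the strands so that what preceded $a$ is followed by what followed $b$
and conversely, and multiplying by $\pm\eps(a\cdot b)$. The other letters keep their
heights, and an empty component is set equal to zero. The \emph{HOMFLYPT relations}
are
\begin{equation}\label{eq:skein}
X-X'=\begin{cases}
X''&\text{if $a$ and $b$ lie on different components},\\
hX''&\text{if $a$ and $b$ lie on the same component}.
\end{cases}
\end{equation}
Let $Q(V)$ be the quotient of $\Cyc(\widetilde E)[h]$ by these relations.

We use the following result of \cite[\S4]{CEG}, applied to the whole Frobenius
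algebra $V$. The algebra $Q(V)$ is a DG Hopf algebra which quantizes the DG Lie
bialgebra of cyclic words in $V$. It is free over $\R[h]$, and one obtains a basis by
choosing heights on each monomial in a basis of cyclic words. Its reduction modulo
$h$ is the enveloping algebra of that Lie algebra.

Let $\ov Q\subset Q(V)$ be the $\R[h]$-span of the words with letters in $C$. The
relations and the coproduct of $Q(V)$ never introduce new letters. So $\ov Q$ is a
graded Hopf subalgebra, it is spanned by part of the above basis, and
$\ov Q/h\ov Q$ is the enveloping algebra $\mathcal U(L)$. This is the reduced Hopf
algebra of \cite{CEG}. We give it the differential inherited from $Q(V)$. This
specification matters for words containing the fundamental class, whose height cannot
be exchanged freely with that of $\pt$.

\begin{proposition}\label{prop:skein}
The locality relations hold in $Q(V)$. Hence $Q(V)$ is the quotient of $W[h]$ by
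\eqref{eq:skein}. The image of $\ov W[h]$ is $\ov Q$, which is therefore stable under
the differential.
\end{proposition}

\begin{proof}
Consider \eqref{eq:loc}. If $|T|=2$, it is a combination of differences $X-X'$. The
corresponding combination of smoothings vanishes, since $X''$ depends on the two
letters only through $\eps(a\cdot b)$.

If $|T|\ge3$, write $w$ as a combination of left-normed commutators. Then $uwu'$ is a
combination of terms
\[
u_1[[i,j],k]u_1'=u_1[i,j]\,k\,u_1'-u_1\,k\,[i,j]u_1'.
\]
Apply \eqref{eq:skein} to $i$ and $j$ in both terms on the right. After $i$ and $j$
are deleted the two orders coincide, so the smoothings cancel. Thus
$x\otimes uwu'$ is zero in $Q(V)$, and this holds for every $x$. The first two
assertions now follow from Proposition~\ref{prop:basis}.

Take a basis element as in Lemma~\ref{lem:norm}(ii). If it has a block of size at
least three, it maps to zero. Otherwise \eqref{eq:skein} removes its blocks of size
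two, and only letters in $C$ remain. So $\ov W[h]$ maps into $\ov Q$. Every word with
letters in $C$ is normalized, so the map is onto.
\end{proof}

\section{Configuration spaces of the cylinder}\label{sec:conf}

\subsection{Construction of a strict model}\label{ss:strict}
In this subsection $M$ may be any manifold without boundary. Let $SN$ be the bundle of
tangent rays of $N=M\times\R$. For an oriented $1$-manifold $\Lambda$, let
$\Fr(\Lambda)$ be the space of smooth embeddings $\gamma:\Lambda\to N$ together with a
homotopy in $\gamma^*SN$ from the tangent ray to the upward vertical. This space is a
homotopy pullback of
\begin{equation}\label{eq:pullback}
\Emb(\Lambda,N)\longrightarrow\Map(\Lambda,SN)\longleftarrow\Map(\Lambda,N).
\end{equation}
Let $\Fr(\Lambda|\Lambda')\subset\Fr(\Lambda\sqcup\Lambda')$ be the subspace on which
$\Lambda$ has negative heights and $\Lambda'$ has positive heights. Rescaling
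identifies it with $\Fr(\Lambda)\times\Fr(\Lambda')$, and its inclusion is the
\emph{stacking map}.

Let $\Disk$ be the topological category of finite disjoint unions of oriented open
intervals and orientation preserving embeddings. The functor $\pi_0:\Disk\to\FF$ is an
equivalence of $\infty$-categories.

Let $\Pos(S)$ be the set of partial orders on $S$, ordered by inclusion. For
$P\in\Pos(S)$ put
\begin{gather*}
\Conf_P(M)=\{x\in M^S: x_i\ne x_j\text{ if $i\neq j$ are incomparable in $P$}\},\\
X(S)=\hocolim_{P\in\Pos(S)}\Conf_P(M).
\end{gather*}
A morphism $f$ of $\FF$ maps $\Conf_P(M)$ to $\Conf_{f^*P}(M)$ by $x\mapsto x\circ f$.
So $X$ is a contravariant functor on $\FF$. Let
$\Pos(S|T)\cong\Pos(S)\times\Pos(T)$ consist of the orders on $S\sqcup T$ in which $S$
is below $T$. The homotopy colimit $X(S|T)$ over this subposet is equivalent to
$X(S)\times X(T)$, and its map to $X(S\sqcup T)$ is again called stacking.

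We use the following form of the Seifert--van Kampen theorem
\cite[Theorem~A.3.1]{Lurie}. Suppose that open subsets $O_c$ of a space $Y$ depend
functorially on an object $c$ of a small category, and that for each $y\in Y$ the full
subcategory $\{c:y\in O_c\}$ is weakly contractible. Then $\hocolim O_c\to Y$ is a weak
equivalence.

\begin{proposition}\label{prop:strict}
The presheaves $U\mapsto\Fr(U)$ and $U\mapsto X(\pi_0U)$ on $\Disk$ are joined by a
zigzag of weak equivalences, compatible with stacking and with projection to $M$. In
particular $X(S)\simeq\Conf_S(N)$. The part $M^S\times\Ord(S)$ of $X(S)$ indexed by
linear orders corresponds to the configurations with distinct heights.
\end{proposition}

\begin{proof}
Write $U=\bigsqcup_{i\in S}U_i$. Let $\Ver(U)\subset\Fr(U)$ consist of the embeddings
which on $U_i$ have the form $u\mapsto(x_i,\varphi_i(u))$ with $\varphi_i'>0$, equipped
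with the constant homotopy. This is a subpresheaf.

Evaluate at one point of each $U_i$. By \eqref{eq:pullback}, the resulting map
$\Fr(U)\to\Conf_S(N)$ is a weak equivalence. The map $\Ver(U)\to\Conf_S(N)$ has a
section given by short vertical segments, and linear interpolation of the $\varphi_i$
retracts $\Ver(U)$ onto that section. So $\Ver(U)\to\Fr(U)$ is a weak equivalence.

A point of $\Ver(U)$ determines a partial order $P_0$: put $i\prec j$ if $x_i=x_j$ and
the $i$-th segment is below the $j$-th. Let $\Ver_P(U)$ be the open set on which
$P_0\subset P$. The orders containing $P_0$ have a least element, so
$\hocolim_P\Ver_P(U)\to\Ver(U)$ is a weak equivalence.

The projection $\Ver_P(U)\to\Conf_P(M)$ has a section, given by fixed disjoint segments
whose heights follow a linear extension of $P$. Linear interpolation again shows that
the projection is a homotopy equivalence. We obtain weak equivalences
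\[
\Fr(U)\longleftarrow\Ver(U)\longleftarrow\hocolim_P\Ver_P(U)\longrightarrow X(S).
\]
They are natural, because restriction along an embedding which induces $f$ maps
$\Ver_P$ to $\Ver_{f^*P}$. They commute with projection to $M$. The same construction
over $\Pos(S|T)$ applies to $\Fr(U|U')$ and gives the compatibility with stacking. For a
linear order $P$, the section just described consists of configurations with heights in
the order $P$.
\end{proof}

A \emph{weak order} is the partial order defined by an ordered partition
$S_1\prec\dots\prec S_k$ of $S$. For a weak order, $\Conf_P(M)=\prod_a\Conf_{S_a}(M)$.

\begin{lemma}\label{lem:weak}
The inclusion of the weak orders in $\Pos(S)$ is homotopy final. The same holds for
$\Pos(S|T)$.
\end{lemma}

\begin{proof}
By Quillen's Theorem A, we must show that the weak orders containing a given $P_0$ form
a contractible poset. For any $P$, let $O_P$ be the set of $y\in\R^S$ such that
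$y_i<y_j$ whenever $i\prec j$. It is open, convex and nonempty. The sets $O_P$, for weak
orders $P\supset P_0$, cover $O_{P_0}$. Among those $P$ with $y\in O_P$ there is a
greatest one, namely the weak order defined by $y$. By the Seifert--van Kampen theorem
the poset has the homotopy type of $O_{P_0}$. For $\Pos(S|T)$, take the product of two
final inclusions.
\end{proof}

\subsection{The model of the cylinder}
We return to the hypotheses of Theorem~\ref{thm:main}. Let $\Omega$ denote Sullivan's
polynomial forms with real coefficients. Homotopy limits and colimits of CDGAs are taken
among $\Z$-graded CDGAs, where the homotopy coproduct is the tensor product.

For a finite set $K$, the Lambrechts--Stanley algebra $G(K)$ of \cite{LS2} is generated
over $A^{\otimes K}$ by elements $\omega_{ij}$ of degree $m-1$, with
$d\omega_{ij}=\Delta_{ij}$ and relations
\begin{equation}\label{eq:LS}
\begin{gathered}
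\omega_{ji}=(-1)^m\omega_{ij},\qquad\omega_{ij}^2=0,\qquad
(\alpha_i-\alpha_j)\omega_{ij}=0,\\
\omega_{ij}\omega_{jk}+\omega_{jk}\omega_{ki}+\omega_{ki}\omega_{ij}=0.
\end{gathered}
\end{equation}

\begin{theorem}[Idrissi \cite{Idrissi}; see also \cite{CW}]\label{thm:Idrissi}
There is a zigzag of quasi-isomorphisms of CDGAs between $G(K)$ and
$\Omega(\Conf_K(M))$, natural for injections of finite sets.
\end{theorem}

For parallelized $M$, naturality is the arity zero case of the operadic statement in
\cite{Idrissi}. For general $M$ the theorem is stated there for each $K$ separately, but
the same zigzag is natural, for the following reason. Its intermediate terms are spanned
by graphs with external vertex set $K$. An injection acts by adding isolated external
vertices labelled $1$, and this commutes with the algebraic maps in the zigzag. The
remaining map integrates over the positions of the internal vertices. Adding an isolated
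external vertex does not change the integrand, and it changes the domain of integration
only along a set of smaller dimension.

Theorem~\ref{thm:Idrissi} is the only point at which we need real rather than rational
coefficients.

\begin{theorem}\label{thm:model}
The functors $S\mapsto\Omega(X(S))$ and $S\mapsto D(S)$ from $\FF$ to CDGAs are
equivalent. The equivalence is compatible with stacking, and under it the maps
$M^S\times\Ord(S)\to X(S)\to M^S$ are modelled by the inclusions
\[
\Fun(\Ord(S),A^{\otimes S})\supset D(S)\supset A^{\otimes S}.
\]
\end{theorem}

Compatibility with stacking means that the equivalence extends to the diagrams
\begin{equation}\label{eq:stack}
F(S\sqcup T)\longrightarrow F(S|T)\overset{\sim}{\longleftarrow}F(S)\otimes F(T)
\end{equation}
of functors on $\FF\times\FF$. Here $F$ is $\Omega(X)$ or $D$, and
$D(S|T)=D(S)\otimes D(T)$. The proof occupies the next two subsections.

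\subsection{Reduction to a homotopy limit}
Let $F$ be a functor from finite sets and injections to CDGAs, with
$F(\emptyset)\simeq\R$. For a partial order $P$ put
\[
F\langle P\rangle=\hocolim_{K\text{ an antichain of }P}F(K),
\]
the empty antichain included. Suppose that $f:S'\to S$ is a morphism of $\FF$ and that
$P'\supset f^*P$. Then $f$ maps each antichain of $P'$ injectively onto an antichain of
$P$. So there are functorial maps $F\langle P'\rangle\to F\langle P\rangle$. If $P$ is a
weak order, its poset of antichains is a union of Boolean lattices which meet only in
$\emptyset$. In that case $F\langle P\rangle\simeq\bigotimes_aF(S_a)$.

Let $G(P)$ be the ordinary colimit of the $G(K)$ over the antichains of $P$. It is
generated over $A^{\otimes S}$ by the $\omega_{ij}$ with $i,j$ incomparable, subject to
\eqref{eq:LS} for pairwise incomparable indices. There are natural maps
\[
\Omega(\Conf)\langle P\rangle\longrightarrow\Omega(\Conf_P(M)),\qquad
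G\langle P\rangle\longrightarrow G(P).
\]
Both are quasi-isomorphisms when $P$ is a weak order, the first by the K\"unneth theorem.
By Lemma~\ref{lem:weak}, they induce quasi-isomorphisms on homotopy limits over
$\Pos(S)$. With Theorem~\ref{thm:Idrissi} we get
\begin{equation}\label{eq:chain}
\begin{aligned}
\Omega(X(S))&\simeq\holim_P\Omega(\Conf_P(M))
\simeq\holim_P\Omega(\Conf)\langle P\rangle\\
&\simeq\holim_PG\langle P\rangle\simeq\holim_PG(P).
\end{aligned}
\end{equation}
These equivalences are natural on $\FF$. They hold in the same way over the subposets
$\Pos(S|T)$ and $\Ord(S)$, and they commute with restriction to these subposets. They also
commute with the maps which come from antichains having at most one element. It therefore
remains to prove Theorem~\ref{thm:model} for the last term of \eqref{eq:chain}.

We represent that term by the Thom--Whitney algebra $\TW(S)$. An element assigns to each
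chain $P_0\subset\dots\subset P_k$ a polynomial form on the $k$-simplex with values in
$G(P_0)$, compatibly with faces and degeneracies. This is a strict functor from $\FF$ to
CDGAs. Since $G(P)=A^{\otimes S}$ for a linear order $P$, evaluation at the linear orders
is a CDGA map
\[
\rho:\TW(S)\longrightarrow\Fun(\Ord(S),A^{\otimes S}).
\]

\subsection{Proof of Theorem~\ref{thm:model}}\label{ss:trunc}
Give $\TW(S)$ the additional grading $\nu=c-w$, where $c$ is the form degree on the simplex
and $w$ is the number of factors $\omega_{ij}$. Its differential is $d_A+\partial$. The term
$d_A$ comes from $A$ and preserves $\nu$. The term $\partial$ is the sum of the de Rham
differential and the derivation $\omega_{ij}\mapsto\Delta_{ij}$, and it raises $\nu$ by one.
Only finitely many values of $\nu$ occur.

\begin{lemma}\label{lem:pure}
The $\partial$-cohomology of $\TW(S)$ is concentrated in $\nu=0$, and $\rho$ maps it
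isomorphically onto $D(S)$.
\end{lemma}

\begin{proof}
Let $n=|S|$, and filter by $w$. The first page of the spectral sequence consists of the
derived limits $\lim^c_PG(P)_w$, where the subscript denotes the part with $w$ factors
$\omega_{ij}$. By Lemma~\ref{lem:weak} we may compute them over the weak orders.

For a weak order $P$, put $e(P)=H^*(\Conf_P(\R^m))$. This is the algebra generated by the
$\omega_{ij}$, with $i,j$ incomparable, subject to the relations \eqref{eq:LS} which do not
involve $A$. It is graded by the partitions $\lambda$ of $S$ into the connected components
of a monomial. Monomials containing a cycle vanish, so $w=n-|\lambda|$ on $e(P)_\lambda$.
Naturally in $P$,
\begin{equation}\label{eq:dec}
G(P)_w=\bigoplus_{|\lambda|=n-w}A^{\otimes\lambda}\otimes e(P)_\lambda .
\end{equation}

Graded by $w$, the functor $e$ depends only on the parity of $m$. To compute its derived
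limits, choose $m'>n+1$ of the same parity. Proposition~\ref{prop:strict} and
Lemma~\ref{lem:weak}, applied to $\R^{m'}$, give a spectral sequence
\[
E_2^{c,\,w(m'-1)}={\lim_P}^c\,e(P)_w\ \Longrightarrow\ H^*(\Conf_n(\R^{m'+1})).
\]
Here $0\le c,w\le n$, and the nonzero rows are $m'-1>n$ apart. So all differentials vanish.
The abutment lies in degrees divisible by $m'$, whereas the displayed term has total degree
$wm'+(c-w)$ with $|c-w|<m'$. Hence $\lim^c e(P)_w=0$ unless $c=w$. For $c=w$, its dimension
is $\dim H^{wm'}(\Conf_n(\R^{m'+1}))$, which is the coefficient $\kappa_w$ of $t^w$ in
$\prod_{j=0}^{n-1}(1+jt)$.

By \eqref{eq:dec}, the $\partial$-cohomology of $\TW(S)$ is concentrated in $\nu=0$ and has
dimension
\[
\sum_w\kappa_w\,q^{n-w}=q^{(n)}=\dim D(S).
\]
The last equality is Proposition~\ref{prop:basis}. It is therefore enough to show that
$D(S)$ lies in the image of the $\partial$-cocycles with $\nu=0$. That image is a subalgebra
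containing the constants, so we need only lift $\theta_{ij}$. By naturality we may take
$S=\{i,j\}$.

The nerve of $\Pos(S)$ is then an interval. Its midpoint is the order in which $i$ and $j$
are incomparable, and its endpoints are the two linear orders. Let $\phi$ be the piecewise
linear function with values $0$ at $j\prec i$, $\frac12$ at the midpoint, and $1$ at
$i\prec j$. The form
\[
d\phi\cdot\omega_{ij}+\phi\,\Delta_{ij}
\]
is $\partial$-closed and has $\nu=0$. Its values at the endpoints lie in $A\otimes A$, so it
belongs to $\TW(S)$. Its image under $\rho$ is $\theta_{ij}$.
\end{proof}

Let $\tau(S)\subset\TW(S)$ be the sum of the part with $\nu<0$ and the $\partial$-cocycles
with $\nu=0$. This is a sub-CDGA, functorial in $S$. By Lemma~\ref{lem:pure}, the maps
\[
\TW(S)\longleftarrow\tau(S)\overset{\rho}{\longrightarrow}D(S)
\]
induce isomorphisms on $\partial$-cohomology. The double complexes are bounded, so these maps
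are quasi-isomorphisms. They commute with $\rho$ and with the inclusion of the constants.

Define $\TW(S|T)$ and $\tau(S|T)$ in the same way over $\Pos(S|T)$. On this poset $G$ is the
tensor product of the functors for $S$ and for $T$. By the K\"unneth theorem,
$\TW(S)\otimes\TW(T)\to\TW(S|T)$ is an isomorphism on $\partial$-cohomology. So $\rho$ maps
$\tau(S|T)$ quasi-isomorphically onto $D(S)\otimes D(T)$. Restriction to $\Pos(S|T)$ commutes
with $\rho$ and induces the stacking map of $D$. This gives the compatibility with
\eqref{eq:stack} and proves Theorem~\ref{thm:model}.\qed

\section{Homology of the space of links}\label{sec:links}

\subsection{The link algebra}
Let $\Lambda_r$ be a disjoint union of $r$ circles, and let $\TT=S^1$. The group of
orientation preserving diffeomorphisms of $\Lambda_r$ acts freely on $\Fr(\Lambda_r)$ and is
homotopy equivalent to $\TT^r\rtimes\Sigma_r$. The space of unparametrized framed links with
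$r$ components is the homotopy quotient.

\begin{definition}\label{def:Lk}
The \emph{link algebra} of $M$ is
\[
\Lk(M)=\bigoplus_{r\ge0}
\Big(H_*^{\TT^r}(\Fr(\Lambda_r))\otimes\R[m-2]^{\otimes r}\Big)_{\Sigma_r},
\]
with the product induced by stacking.
\end{definition}

Thus the $r$-th summand is the homology of the space of $r$-component links, shifted down by
$r(m-2)$. For odd $m$ it is twisted by the sign of the permutation of the components. The
shift is the one used in string topology to give the bracket degree zero. The isomorphisms
below are $\Sigma_r$-equivariant before this twist, so they also compute the untwisted
homology.

For a functor $F$ from $\FF$ to cochain complexes, put
\[
\int_\Lambda F=\hocolim_{U\to\Lambda}F(\pi_0U),
\]
taken over the $\infty$-category of embeddings of objects of $\Disk$ in $\Lambda$. We use the
standard description of this colimit for circles (\cite[\S5.5.3]{Lurie}, \cite{AMGR},
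\cite{Hoyois}). The nonempty objects over a circle form the paracyclic category, the colimit
is the realization of the underlying simplicial object, and rotation acts through Connes'
operator. Hence $\int_{\Lambda_r}F$ is the normalized total complex $\Hoch_r(F)$ of the
$r$-fold cyclic object
\[
(n_1,\dots,n_r)\longmapsto F([n_1]\sqcup\dots\sqcup[n_r]),\qquad [n]=\{0,\dots,n\}.
\]
Its homotopy fixed points under $\TT^r$ are computed by
\[
CC_r^-(F)=\Big(\Hoch_r(F)[[u_1,\dots,u_r]],\ b+\sum_iu_iB_i\Big),\qquad |u_i|=2,
\]
where $b$ includes the internal differential. These identifications are natural in $F$, and
they are compatible with permutations and disjoint unions of circles.

\begin{theorem}\label{thm:links}
There are $\Sigma_r$-equivariant isomorphisms
\[
H_*^{\TT^r}(\Fr(\Lambda_r))\cong\bigoplus_{I\subset\{1,\dots,r\}}
H_*\big(\Cyc_I(\ov E)\big)\otimes\bigotimes_{i\notin I}H_*(BS^1),
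\]
where $\Cyc_I$ is $\Cyc_{|I|}$ with components indexed by $I$. They take stacking to the
product of words and the concatenation of the remaining factors. For $r=1$, the shadow map to
$H_*^{S^1}(LM)$ is given by forgetting heights on the first summand $H_*(\Cyc_1(\ov E))$, and
by the identity on $H_*(BS^1)$.
\end{theorem}

\subsection{Proof of convergence}
Restriction of links to unions of intervals, together with Proposition~\ref{prop:strict} and
Theorem~\ref{thm:model}, gives an equivariant map
\begin{equation}\label{eq:comparison}
\int_{\Lambda_r}D\ \simeq\ \int_{\Lambda_r}\Omega(\Fr)\longrightarrow\Omega(\Fr(\Lambda_r)).
\end{equation}
By the Eilenberg--Zilber theorem, its source is the total complex of the cochains on the
cosimplicial space $Z^s=X([s]\times\{1,\dots,r\})$. Here $Z^s\simeq\Conf_{r(s+1)}(N)$. The
associated spectral sequence is the Sinha spectral sequence of Theorem~\ref{thm:main}(iii).

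\begin{lemma}\label{lem:conv}
The map \eqref{eq:comparison} is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We use two known estimates.

The first is the theorem of Goodwillie and Klein \cite{GK} (see \cite[\S2]{GW}). Let
$I_1,\dots,I_k$, with $k\ge2$, be pairwise disjoint finite unions of closed arcs in a
$1$-manifold $\Lambda'$ which is the interior of a compact manifold. Then the cube
$T\mapsto\Emb(\Lambda'-\bigcup_{j\in T}I_j,N)$ is $(k-1)(m-2)$-cartesian. The corresponding
cubes of mapping spaces are cartesian, so by \eqref{eq:pullback} the same estimate holds for
$\Fr$.

The second is Goodwillie's dual Blakers--Massey theorem \cite[Theorem~2.6]{Goodwillie}, in the
following special case. If each $k$-dimensional face of an $(n+1)$-cube of spaces which
contains the terminal vertex is $k$-cartesian, for $1\le k\le n+1$, then the cube is
$(2n+1)$-cocartesian.

Fix $n\ge1$. On each circle choose $n+1$ disjoint closed arcs in cyclic order. Let $I_j$ be the
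union of the $j$-th arcs, and put $\Lambda^T=\Lambda_r-\bigcup_{j\in T}I_j$ for $T\subset[n]$.
Consider the faces of the cube $T\mapsto\Fr(\Lambda^T)$ which contain the terminal vertex. The
edges among them are maps between configuration spaces of $N$. These spaces are
simply-connected, so the edges are $1$-cartesian. For $k\ge2$ we have $(k-1)(m-2)\ge k$. The
cube is therefore $(2n+1)$-cocartesian. It follows that
\[
\hocolim_{T\ne\emptyset}\Omega(\Fr(\Lambda^T))\longrightarrow\Omega(\Fr(\Lambda_r))
\]
is an isomorphism on cohomology in degrees less than $n$.

The punctured cube is the coface cube of $Z^\bullet$. So the homotopy colimit on the left is
the $n$-skeleton of the source of \eqref{eq:comparison} \cite[Lemma~1.2.4.17]{Lurie}, and the
displayed map is the restriction of \eqref{eq:comparison}. A standard monomial which is
nondegenerate in simplicial degree $s$ has at least $s$ elements in its support. By
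Lemma~\ref{lem:norm}(i) it has internal degree at least $2s$, and hence total degree at least
$s$. So the inclusion of the $n$-skeleton is also an isomorphism on cohomology in degrees less
than $n$. Since $n$ is arbitrary, the lemma follows.
\end{proof}

Taking homotopy fixed points, we obtain
\begin{equation}\label{eq:equiv}
H^*_{\TT^r}(\Fr(\Lambda_r))\cong H^*(CC_r^-(D)).
\end{equation}

\subsection{Reduction to cyclic words}
Let $F$ be $D$ or the functor $S\mapsto A^{\otimes S}$. For $I\subset\{1,\dots,r\}$, let
$\ov C_I(F)$ be the reduced Connes complex of $F$ with components indexed by $I$. We grade it
so that it is dual to $\Cyc_I(\ov{F^\vee})$. Define
\[
\Phi:\bigoplus_I\ov C_I(F)\otimes\R[u_i:i\notin I]\longrightarrow CC_r^-(F)
\]
as follows. On each circle $i\notin I$ insert the one-letter word $1$, by applying $F$ to the
inclusion of sets. Then apply $B_i$ for every $i\in I$, and multiply by the given monomial in
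the $u_i$.

In the normalized complex, $B_i$ kills the image of $1-t_i$, where $t_i$ is the signed
rotation. It also kills every word containing a letter $1$ on the $i$-th circle. So $\Phi$ is
well defined. With Koszul signs it is a chain map, because the $B_i$ square to zero and
anticommute with $b$ and with one another. It is natural in $F$ and $\Sigma_r$-equivariant.

\begin{lemma}\label{lem:Phi}
The map $\Phi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter the source by the number $p$ of letters, and the target by the subfunctors $F_p$ of
Lemma~\ref{lem:norm}(i). On both sides the $p$-th graded piece lies in total degrees at least
$p$. So the filtrations are finite in each degree, and it suffices to treat the graded pieces.

A morphism of $\FF$ acts on the summand $\ov F(T)$ of $F_p/F_{p-1}$ by zero if it is not
injective on $T$, and by relabelling otherwise. Let $Y=\R^p$, and let $\R\oplus Y$ be the
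algebra with $Y^2=0$. Then $F_p/F_{p-1}$ is obtained from the functor
$S\mapsto(\R\oplus Y)^{\otimes S}$ by taking the part which is multilinear in the basis of $Y$,
and tensoring it over $\Sigma_p$ with $\ov F(\{1,\dots,p\})$. These operations are exact. So it
is enough to prove the lemma for the algebra $\R\oplus Y$. In that case $\Phi$ is the $r$-th
tensor power of the map for one circle.

In weight zero, the map for one circle is the identity of $\R[u]$. In weight $k>0$, the
normalized Hochschild complex is $(1\otimes Y^{\otimes k})\oplus Y^{\otimes k}$. The differential
$b$ is $1-t$ from the first summand to the second, and $B$ is the norm from the second to the
first. So $CC^-_1$ is the periodic complex computing the cohomology of $\Z/k$ with coefficients in
$Y^{\otimes k}$. Its cohomology is the space of invariants in the first term, and $B$ maps the
coinvariants isomorphically onto that space.
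\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Combine \eqref{eq:equiv} with Lemma~\ref{lem:Phi}. The complexes have finite type by
Lemma~\ref{lem:norm}(i), so we may dualize. This gives the stated isomorphisms.

The comparison map \eqref{eq:comparison} and the map $\Phi$ are defined in the same way for
functors on $\FF\times\FF$. They are natural in such functors, and on a tensor product of two
functors they are the tensor products of the separate maps. Apply them to \eqref{eq:stack}. By the
K\"unneth theorem and Theorem~\ref{thm:model}, the map induced by
$\Fr(\Lambda_r|\Lambda_{r'})\to\Fr(\Lambda_{r+r'})$ is identified with the one induced by
$D(S\sqcup T)\to D(S)\otimes D(T)$. Its dual is the asserted product.

For the presheaf $\Map(-,M)$, the comparison map corresponding to \eqref{eq:comparison} is the
quasi-isomorphism of Jones \cite{Jones} from the Hochschild complex of $A$ to the cochains on $LM$.
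By Theorem~\ref{thm:model}, the shadow map is modelled by the inclusion
$A^{\otimes S}\subset D(S)$, whose dual forgets heights. The naturality of $\Phi$ gives the last
assertion.
\end{proof}

\subsection{An obstruction to lifting loops}
Let $M=S^m$ with $m\ge5$ odd. We take for $A$ the exterior algebra on a class $v$ of degree $m$, so
that $\Delta=\pm(v\otimes1-1\otimes v)$. The reduced Connes complex of $A$ has zero differential. It
has a basis consisting of the words $v^{\otimes k}$, $k\ge1$, of degree $k(m-1)$.

\begin{lemma}\label{lem:triple}
The word $v\otimes v\otimes v$ is a coboundary in the reduced Connes complex of $D$.
\end{lemma}

\begin{proof}
Let $s_{ij}$ be the function on orders which equals $1$ if $i$ is below $j$, and $-1$ otherwise. Then
$(v_i-v_j)s_{ij}=\pm(2\theta_{ij}-\Delta_{ij})$ lies in $D$. On the four letters $0,1,2,3$, put
\[
c=v_0\,(v_0-v_2)s_{02}\,(v_1-v_3)s_{13}=-v_0v_2(v_1-v_3)\,s_{02}s_{13}.
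\]
Let $d_i$ merge the letters $i$ and $i+1$ modulo $4$, and write $z=v_0v_1v_2$. Then
\begin{align*}
d_0c&=z\,s_{01}s_{02},& d_1c&=z\,s_{01}s_{12},\\
d_2c&=z\,s_{02}s_{12},& d_3c&=-z\,s_{01}s_{02}.
\end{align*}
On three letters put $\chi_i=\prod_{j\ne i}s_{ij}$. This function is $-1$ when $i$ has the middle
height, and $1$ otherwise. So $\chi_0+\chi_1+\chi_2=1$, and
\[
bc=\sum_i(-1)^id_ic=z\,(\chi_0+\chi_1+\chi_2+\chi_0)=z\,(1+\chi_0).
\]
The cyclic operator on three letters fixes $z$ and permutes the $\chi_i$ cyclically. In the Connes
complex we therefore have $z\chi_0=\frac13z$, and $bc=\frac43z$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(i) Tensor the isomorphism of Theorem~\ref{thm:links} with $\R[m-2]^{\otimes r}$, take
$\Sigma_r$-coinvariants, and sum over $r$. The components in $I$ give $H_*(\ov W)$. The other
components carry no letters and no heights, so they generate a free graded commutative tensor factor
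on $H_*(BS^1)[m-2]$.

(ii) The first sentence is Proposition~\ref{prop:skein}. Define $J$ by (i), sending the generators
$H_*(BS^1)[m-2]$ to zero and applying $\ov W\to\ov Q$. It is an algebra homomorphism, and so is its
reduction
\[
\Lk(M)\longrightarrow H_*(\ov Q/h\ov Q)=H_*(\mathcal U(L))=\mathcal U(H_*(L)).
\]
The last equality follows from the Poincar\'e--Birkhoff--Witt theorem. By \eqref{eq:skein}, the class
modulo $h$ of a word with one component does not depend on its heights. It is the element of $L$
obtained by forgetting them. By Theorem~\ref{thm:links}, a class of knots is therefore sent to its
shadow. The commutator of two elements of $H_*(L)$ in $\mathcal U(H_*(L))$ is their bracket, which
gives the last assertion.

(iii) If $M$ is formal, we may take $A=H^*(M)$ with zero differential. Then $D(S)$ has zero
differential. By Theorem~\ref{thm:model}, the simplicial cochain complex $\Omega(Z^\bullet)$ is
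equivalent to one with zero internal differential, so its spectral sequence collapses at $E_2$. It
converges to $H^*(\Fr(\Lambda_r))$ by Lemma~\ref{lem:conv}.

(iv) The reduced equivariant cohomology of $LS^m$ in degree $3m-3$ is spanned by the class of
$v\otimes v\otimes v$. By Theorem~\ref{thm:links} and Lemma~\ref{lem:triple}, this class pulls back to
zero on the space of framed knots. Dually, the shadow map to reduced equivariant homology vanishes in
that degree.\qed

\begin{remark}
Many classes do lift. If $a\in V$ has degree less than $m$, then $\pt\cdot a=0$, so by locality the
heights of $\pt$ and $a$ may be exchanged. Suppose that all the letters of a word with heights are
primitive cycles in $C$ of degree less than $m$. Then the terms of its differential cancel in pairs,
and the word defines an element of $\Lk(M)$. So the image of $J$ contains the classes of all these
words, with arbitrary heights.

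For example, let $M=S^n\times S^n$ with $n\ge3$ odd, and let $x,y$ be the classes of the two factors.
The string bracket of the cyclic words $xx$ and $y$ is a nonzero multiple of $x$. By
Theorem~\ref{thm:main}(ii), the corresponding classes of knots do not commute under stacking.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMGR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, {\it Factorization homology of enriched
$\infty$-categories}, arXiv:1710.06414.

\bibitem{CILW} R. Campos, N. Idrissi, P. Lambrechts and T. Willwacher, {\it Configuration spaces of
manifolds with boundary}, arXiv:1802.00716.

\bibitem{CW} R. Campos and T. Willwacher, {\it A model for configuration spaces of points},
arXiv:1604.02043.

\bibitem{CFP} A. Cattaneo, J. Fr\"ohlich and B. Pedrini, {\it Topological field theory interpretation
of string topology}, Comm. Math. Phys. 240 (2003), 397--421.

\bibitem{CS} M. Chas and D. Sullivan, {\it Closed string operators in topology leading to Lie
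bialgebras and higher string algebra}, in The legacy of Niels Henrik Abel, Springer, 2004, 771--784.

\bibitem{CEG} X. Chen, F. Eshmatov and W. L. Gan, {\it Quantization of the Lie bialgebra of string
topology}, arXiv:0902.2161.

\bibitem{FN} R. Fox and L. Neuwirth, {\it The braid groups}, Math. Scand. 10 (1962), 119--126.

\bibitem{Goldman} W. Goldman, {\it Invariant functions on Lie groups and Hamiltonian flows of surface
group representations}, Invent. Math. 85 (1986), 263--302.

\bibitem{Goodwillie} T. Goodwillie, {\it Calculus II: analytic functors}, $K$-Theory 5 (1992),
295--332.

\bibitem{GK} T. Goodwillie and J. Klein, {\it Multiple disjunction for spaces of smooth embeddings},
J. Topol. 8 (2015), 651--674.

\bibitem{GW} T. Goodwillie and M. Weiss, {\it Embeddings from the point of view of immersion theory,
Part II}, Geom. Topol. 3 (1999), 103--118.

\bibitem{HKTY} K. Honda, R. Krutowski, Y. Tian and T. Yuan, {\it Morse theory of loop spaces and Hecke
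algebras}, arXiv:2503.07543.

\bibitem{Hoyois} M. Hoyois, {\it The homotopy theory of cyclic homology}, arXiv:1506.07123.

\bibitem{Idrissi} N. Idrissi, {\it The Lambrechts--Stanley model of configuration spaces}, Invent.
Math. 216 (2019), 1--68.

\bibitem{Jones} J. D. S. Jones, {\it Cyclic homology and equivariant homology}, Invent. Math. 87
(1987), 403--423.

\bibitem{KT} H. Karuo and S. Tsuji, {\it Quantized necklace Lie algebras, graded quotients of HOMFLYPT
skein algebras, and formality for genus $0$ surfaces}, arXiv:2611.38603.

\bibitem{Knudsen} B. Knudsen, {\it Higher enveloping algebras}, Geom. Topol. 22 (2018), 4013--4066.

\bibitem{LS1} P. Lambrechts and D. Stanley, {\it Poincar\'e duality and commutative differential graded
algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 495--509.

\bibitem{LS2} P. Lambrechts and D. Stanley, {\it A remarkable DG-module model for configuration
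spaces}, Algebr. Geom. Topol. 8 (2008), 1191--1222.

\bibitem{LTV} P. Lambrechts, V. Turchin and I. Voli\'c, {\it The rational homology of spaces of long
knots in codimension $>2$}, Geom. Topol. 14 (2010), 2151--2187.

\bibitem{Loday} J.-L. Loday, {\it Cyclic homology}, second edition, Springer, 1998.

\bibitem{Lurie} J. Lurie, {\it Higher algebra}, 2017.

\bibitem{Moriya} S. Moriya, {\it Models for knot spaces and Atiyah duality}, arXiv:2003.03815.

\bibitem{NW} F. Naef and T. Willwacher, {\it String topology and configuration spaces of two points},
arXiv:1911.06202.

\bibitem{PV} M. Polyak and O. Viro, {\it Gauss diagram formulas for Vassiliev invariants}, Int. Math.
Res. Not. 1994, no. 11, 445--453.

\bibitem{Schedler} T. Schedler, {\it A Hopf algebra quantizing a necklace Lie algebra canonically
associated to a quiver}, Int. Math. Res. Not. 2005, no. 12, 725--760.

\bibitem{Sinha} D. Sinha, {\it The topology of spaces of knots: cosimplicial models}, Amer. J. Math.
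131 (2009), 945--980.

\bibitem{Turaev} V. G. Turaev, {\it Skein quantization of Poisson algebras of loops on surfaces}, Ann.
Sci. \'Ec. Norm. Sup\'er. 24 (1991), 635--704.

\bibitem{VG} A. N. Varchenko and I. M. Gelfand, {\it Heaviside functions of a configuration of
hyperplanes}, Funct. Anal. Appl. 21 (1987), 255--270.

\bibitem{Weiss} M. Weiss, {\it Homology of spaces of smooth embeddings}, Q. J. Math. 55 (2004),
499--504.

\bibitem{Willwacher} T. Willwacher, {\it Models for configuration spaces of points via obstruction
theory I}, arXiv:2302.07369.

\end{thebibliography}
\end{document}
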